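\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\gd}{\delta}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Wr}{W^{\mathrm{red}}_\delta}
\newcommand{\We}{W^{\mathrm{eff}}_\delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Sharp Phase Reduction in the Escape Problem]{Sharp Phase Reduction in the Noise Induced Escape Problem, in Finite and Infinite Dimension}
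\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quasipotential of a gradient flow with a stable compact manifold of stationary points, perturbed by a vector field of size $\gd$. For a curve in $\bbR^n$, Poquet proved that restricting the escape problem to the perturbed curve produces an error $O(\gd^3|\log\gd|^3)$. We show that the true order is $\gd^3$, and we compute this term with a remainder $O(\gd^4)$. The result holds for manifolds of any finite dimension, for all pairs of points, and with no assumption on the reduced dynamics. We also prove it in infinite dimension, for semilinear parabolic equations and for mean-field active rotators.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The escape problem and its reduction}

Consider the diffusion
\begin{equation}\label{eq:sde}
\dd Y_t=F[Y_t]\dd t+\sqrt\varepsilon\dd B_t,\qquad F=-\nabla V+\gd G .
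\end{equation}
As $\varepsilon\to0$, the time and place of the exit from a neighborhood of a stable point are governed by the quasipotential \cite{FW}
\begin{equation}\label{eq:W}
\begin{gathered}
W_\gd(x,y)=\inf\{I(Y):\ T>0,\ Y_0=x,\ Y_T=y\},\\
I(Y)=\frac12\int_0^T\|\dot Y_t-F[Y_t]\|^2\dd t .
\end{gathered}
\end{equation}
Suppose that $V$ has a nondegenerate manifold $M$ of local minima. For small $\gd>0$ the flow of $F$ has an invariant manifold $M^\gd$ near $M$. Phase reduction replaces $W_\gd$ by the infimum $\Wr$ of $I$ over paths in $M^\gd$, which is $O(\gd)$.

Poquet \cite[Theorem 1.1]{Poq} justified this replacement when $M$ is a curve in $\bbR^n$. He considers the exit from a tube around an arc that lies strictly inside the basin of a hyperbolic stable point, and obtains an error $O(\gd^3|\log\gd|^3)$. He expects the result to hold in infinite dimension, and points to the evolution equations of \cite{SY} and the active rotators of \cite{GPPP}.

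We determine the leading term of this error, remove the restrictions on the points and on the dimension of $M$, and prove the infinite-dimensional statement for semilinear parabolic equations and for the rotators. All our statements concern the variational quantity $W_\gd$.

To our knowledge the estimate of \cite{Poq} was the best available. Bouchet, Gaw\c{e}dzki and Nardini \cite{BGN} expand quasipotentials in a parameter near a nondegenerate attractor, with applications to rotators. In our problem the stable points degenerate at $\gd=0$. Wiggins \cite{Wig} describes the local geometry of the Freidlin--Wentzell Hamiltonian flow near a normally hyperbolic manifold. The diffusive motion of the phase of the rotators at $\gd=0$ is studied in \cite{BGPo}.

\subsection{Set-up and main results}

Let $\cH$ be a real separable Hilbert space with norm $\|\cdot\|$, and $\cA\ge1$ a self-adjoint operator. Let $\cH_j$ be the associated scale of spaces, with norms $\|y\|_j=\|\cA^{j/2}y\|$. We take
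\[
V[y]=\tfrac12\|y\|_1^2+\Phi[y],\qquad \nabla\Phi\in C^3(\cH_1,\cH),\qquad G\in C^2(\cH_1,\cH),
\]
and write $H[y]=\cA+D\nabla\Phi[y]$ for the Hessian of $V$. The paths in \eqref{eq:W} belong to $H^1(0,T;\cH)\cap L^2(0,T;\cH_2)$, so they are continuous in $\cH_1$. The choice $\cH=\bbR^n$, $\cA=1$ gives the setting of \cite{Poq}, with $V\in C^4$ and $G\in C^2$. We assume:
\begin{itemize}
\item[(H1)] $M\subset\cH_1$ is a compact connected $C^3$ manifold without boundary on which $\nabla V=0$. For some $\lambda>0$, $\la H[m]w,w\ra\ge\lambda\|w\|^2$ for all $m\in M$ and all $w\in\cH_1$ with $w\perp T_mM$.
\item[(H2)] For small $\gd$ there is a map $\phi_\gd$, of norm $O(\gd)$ in $C^2(M,\cH_1)$, such that $M^\gd=\{m+\phi_\gd(m):m\in M\}$ lies in $\cH_2$ and $F$ is tangent to $M^\gd$.
\end{itemize}
Condition (H2) follows from (H1) for curves in $\bbR^n$, by \cite[Theorem 2.4]{Poq}. It also follows from (H1) whenever $\nabla\Phi$, $G$ and $M$ are $C^\infty$, by Lemma \ref{lem:persist} below. An infinite-dimensional example is the Ginzburg--Landau energy $\int\frac12|y'|^2+\frac14(|y|^2-1)^2$ of periodic $\bbR^2$-valued functions, with $M$ the circle of constant minimizers.

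Throughout, $x\in M^\gd$ and $m\in M$ are related by $x=m+\phi_\gd(m)$. Let $P_m$ be the orthogonal projection on $T_mM$, and $\II_m$ the second fundamental form of $M$ in $\cH$. Set
\[
R_m=(H[m]+P_m)^{-1}-P_m,\qquad \Omega[y]=DG[y]^*-DG[y].
\]
Thus $R_m:\cH_{-1}\to\cH_1$ inverts the Hessian on the normal space, and $\Omega[y]:\cH_1\to\cH_{-1}$ is the curl of $G$. For $\eta\in T_xM^\gd$ define
\begin{equation}\label{eq:xi}
\xi(x,\eta)=R_m\Big(\II_m\big(P_m\eta,\,P_m(\eta+2F[x])\big)+\gd\,\Omega[m]P_m\eta\Big).
\end{equation}
For $u\in T_xM^\gd$ define
\begin{equation}\label{eq:gamma}
\begin{gathered}
\ell(x,u)=\|F[x]\|\|u\|-\la F[x],u\ra,\\
\eta_0(x,u)=\|F[x]\|\frac{u}{\|u\|}-F[x],\qquad
\gamma(x,u)=\frac{\|\xi(x,\eta_0)\|^2}{\gd^2\|\eta_0\|^2},
\end{gathered}
\end{equation}
with $\eta_0=0$ if $u=0$, and $\gamma=0$ if $\eta_0=0$. The function $\gamma$ is bounded uniformly in $\gd$. The geometric form of the action \cite{FW,HV} reads $\Wr=\inf\int\ell(X,\dot X)\dd t$. We introduce the effective quasipotential
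\begin{equation}\label{eq:Weff}
\We(x,y)=\inf\int\big(1-\gd^2\gamma(X_t,\dot X_t)\big)\,\ell(X_t,\dot X_t)\dd t .
\end{equation}
Both infima are over absolutely continuous paths from $x$ to $y$ in $M^\gd$.

\begin{theorem}\label{th:main}
Under (H1) and (H2) there are $c,C,\gd_0>0$ such that for all $\gd\le\gd_0$ and all $x,y\in M^\gd$
\begin{gather}
(1-C\gd^2)\,\Wr(x,y)\le W_\gd(x,y)\le \Wr(x,y)\le C\gd,\label{eq:rel}\\
\big|W_\gd(x,y)-\We(x,y)\big|\le C\gd^4 .\label{eq:sharp}
\end{gather}
Moreover, every $z\in\cH_1$ with $W_\gd(x,z)<c$ has a unique nearest point $p(z)\in M^\gd$ for the norm $\|\cdot\|$, and
\begin{equation}\label{eq:off}
W_\gd(x,z)\ge \We(x,p(z))-C\gd^4+c\|z-p(z)\|_1^2 .
\end{equation}
\end{theorem}

The result is fully explicit when $M$ is a curve. Let $q(\theta)$ and $q_\gd(\varphi)$ be arclength parametrizations of $M$ and $M^\gd$ with the same orientation, and put
\[
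b_\gd=\la F[q_\gd],q_\gd'\ra,\qquad g=\la G[q],q'\ra,\qquad \Gamma=\|R_q\,\Omega[q]\,q'\|^2 .
\]
We have $\eta_0=0$ for motion along the flow and $\eta_0=-2F$ for motion against it. In the second case the term $\II$ in \eqref{eq:xi} vanishes, and $\gamma=\Gamma(\theta)+O(\gd)$ where $m=q(\theta)$. Hence $\We(x,y)$ is the minimum, over the two arcs from $x$ to $y$, of
\begin{equation}\label{eq:arc}
2\int(1-\gd^2\gamma)\,|b_\gd|\dd\varphi ,
\end{equation}
the integral being over the part of the arc travelled against the flow. Setting $\gamma=0$ gives $\Wr$.

We now take the setting of \cite[Theorem 1.1]{Poq}.\footnote{We keep the factor $\frac12$ of \eqref{eq:W} in $\Wr$. It is missing from the displayed definition in the arXiv version of \cite{Poq}, whose numbering we follow.} Here $M$ is a curve in $\bbR^n$, $g(\theta^0)=0>g'(\theta^0)$, and $[\theta^0-\Delta_1,\theta^0+\Delta_2]$ lies in the basin of $\theta^0$ for $\dot\theta=g(\theta)$, with $\Delta_1,\Delta_2>0$. There is a stable point $A^\gd=q_\gd(\varphi_A)$ within $O(\gd)$ of $q(\theta^0)$ \cite[Section 2.4]{Poq}. The tube is
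\[
U^\gd=\big\{z:\ \dist(z,M^\gd)\le C_0\gd^{1/2},\ p(z)\in q_\gd([\varphi_A-\Delta_1,\varphi_A+\Delta_2])\big\}.
\]

\begin{cor}\label{cor:tube}
Let $C_0$ be large enough and $\gd$ small. If $B^\gd$ minimizes $W_\gd(A^\gd,\cdot)$ on $\partial U^\gd$, then $p(B^\gd)=q_\gd(\varphi_A+\Delta)$ with $\Delta\in\{-\Delta_1,\Delta_2\}$, $\dist(B^\gd,M^\gd)=O(\gd^2)$, and
\begin{equation}\label{eq:tube}
W_\gd(A^\gd,B^\gd)=\Wr\big(A^\gd,p(B^\gd)\big)-2\gd^3\,\bigg|\int_{\theta^0}^{\theta^0+\Delta}g\,\Gamma\dd\theta\bigg|+O(\gd^4).
\end{equation}
\end{cor}

So the error of the phase reduction is of exact order $\gd^3$, unless $\Gamma$ vanishes on the whole arc. For example, take $V=\frac14(\|y\|^2-1)^2$ and $G=(1,0)+\omega(-y_2,y_1)$ in $\bbR^2$, with $0<|\omega|<1$. Then $g=\omega-\sin\theta$ and $\Gamma\equiv\omega^2$. The bound on $\dist(B^\gd,M^\gd)$ in \cite{Poq} was $O(\gd|\log\gd|)$.

The exit from an entire basin is covered as well.

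\begin{cor}\label{cor:basin}
Under (H1) and (H2), let $A^\gd\in M^\gd$ be a stationary point whose basin of attraction $\cD$ is open in $\cH_1$ and does not contain $M^\gd$. Then
\[
\inf_{z\notin\cD}W_\gd(A^\gd,z)=\min_{y\in M^\gd\setminus\cD}\We(A^\gd,y)+O(\gd^4).
\]
For a curve, the minimum is the smaller value of \eqref{eq:arc} on the two arcs joining $A^\gd$ to the adjacent stationary points.
\end{cor}

\subsection{Mean-field active rotators}

Let $\bbS=\bbR/2\pi\mathbb Z$, $K>1$, $J=-K\sin$ and $a\in C^\infty(\bbS)$. The model of \cite{GPPP} is
\[
\dd\theta_i=\Big(\gd a(\theta_i)+\frac1N\sum_{j=1}^NJ(\theta_i-\theta_j)\Big)\dd t+\dd B_i,\qquad i=1,\dots,N .
\]
As $N\to\infty$ its empirical measure follows the drift
\[
F[y]=\tfrac12y''-\big(y(J*y+\gd a)\big)' .
\]
The rate function at speed $N$ \cite{DG}, defined on weakly continuous paths of probability measures, is
\begin{equation}\label{eq:DG}
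I(Y)=\frac12\int_0^T\|\partial_tY_t-F[Y_t]\|_{Y_t}^2\dd t,\qquad
\|v\|_y^2=\inf\Big\{\int u^2\dd y:\ v=-(yu)'\Big\}.
\end{equation}
We define $W_\gd$ and $\Wr$ from \eqref{eq:DG} as before. The norm now depends on the state and may degenerate, so Theorem \ref{th:main} does not apply directly.

For $\gd=0$ the synchronized states form the circle $M=\{q(\cdot-\psi):\psi\in\bbS\}$. Here $q$ is the probability density proportional to $e^{2Kr_K\cos}$, where $r_K=\int q\cos>0$. This circle persists as an invariant curve $M^\gd$ (see \cite{GPPP} and Section \ref{sec:rot}). Put $k_0=2\pi q^{-1}/\int q^{-1}$. Let $z_0$ be the even function of mean zero for which $z_0/(2q)-K\cos*z_0-k_0^2$ is constant. Set
\[
\kappa=\frac{\|z_0\|_q^2}{\|q'\|_q^2}>0,\qquad \omega=\frac1{2\pi}\int_{\bbS}a .
\]
The constant $\kappa$ depends only on $K$.

\begin{theorem}\label{th:rot}
For the active rotators \eqref{eq:rel} holds and, uniformly in $x,y\in M^\gd$,
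\[
W_\gd(x,y)=(1-\kappa\,\omega^2\gd^2)\,\Wr(x,y)+O(\gd^4).
\]
Corollary \ref{cor:basin} holds for weakly open basins, with $\We=(1-\kappa\omega^2\gd^2)\Wr$.
\end{theorem}

The proof in \cite{Poq} follows optimal paths through their Euler--Lagrange equation. We use instead an expansion of the Lagrangian that is valid along every path near $M^\gd$. No minimizer in the ambient space is needed, which is why the argument works in infinite dimension. It combines two classical ideas: bounding the action by means of the Hamilton--Jacobi equation \cite[Chapter 4]{FW}, and measuring the distance to a reference state by a relative energy \cite{Daf}.

Below, $\gd$ is small. The constants $c,C>0$ and those in $O(\cdot)$ do not depend on $\gd$, on the points or on the paths.

\section{Geometric preliminaries}

\subsection{Projection and relative energy}

We write $P_x$ and $\II_x$ for the tangent projection and the second fundamental form of $M^\gd$ at $x$.

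\begin{lemma}\label{lem:geom}
The restriction of $F$ to $M^\gd$ is $O(\gd)$ in $C^1(M^\gd,\cH_1)$. Unit vectors $u,v\in T_xM^\gd$ satisfy $\|u\|_2\le C$ and
\[
\|u-P_mu\|_1+\|\II_x(u,v)-\II_m(P_mu,P_mv)\|+\|H[x]u\|\le C\gd .
\]
If $h\in\cH_1$ and $h\perp T_xM^\gd$, then $\|P_mh\|_1\le C\gd\|h\|$ and
\begin{equation}\label{eq:inv}
\la DF[x]u,h\ra=\la\II_x(u,F[x]),h\ra .
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $u-P_mu$, on $\II_x$ and on $P_mh$ follow from (H2). By (H1), $\nabla V[m]=0$ and $H[m]P_m=0$. Hence $F[x]$ and $DF[x]u$ are $O(\gd)$ in $\cH_{-1}$.

Take a local orthonormal frame $(e_i)$ of $TM^\gd$, bounded in $C^1$ with values in $\cH_1$. By tangency $F=\sum_i\la F,e_i\ra e_i$ on $M^\gd$, and the coefficients are $O(\gd)$ in $C^1$. This proves the first claim, and differentiating the sum gives \eqref{eq:inv}. Finally $H[x]u=\gd DG[x]u-DF[x]u$ is $O(\gd)$ in $\cH$, so $\cA u=H[x]u-D\nabla\Phi[x]u$ is bounded in $\cH$.
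\end{proof}

Fix a small $\rho>0$, independent of $\gd$, and let
\[
\cN=\{x+h:\ x\in M^\gd,\ h\perp T_xM^\gd,\ \|h\|_1\le\rho\}.
\]
By (H2), $M^\gd$ has a tubular neighborhood in $\cH$ of uniform size, on which the nearest point projection $p$ is $C^1$. Thus $p(x+h)=x$ on $\cN$. A path can leave $\cN$ only through a point with $\|h\|_1=\rho$.

Define the symmetric operator $S_h$ on $T_xM^\gd$ by $\la S_hu,v\ra=\la\II_x(u,v),h\ra$. Along a path $y=x+h$ in $\cN$, differentiating $\la h,e_i\ra=0$ gives
\begin{equation}\label{eq:proj}
P_x\dot y=(1-S_h)\dot x .
\end{equation}
For $y=x+h\in\cN$ we set
\[
\cE[y]=V[y]-V[x]-\la\nabla V[x],h\ra,\qquad \zeta=\nabla V[y]-\nabla V[x].
\]

\begin{lemma}\label{lem:coer}
On $\cN$ we have $\cE[y]\ge c\|h\|_1^2$. If also $y\in\cH_2$, then
\begin{equation}\label{eq:coer}
\|\zeta-H[x]h\|\le C\|h\|_1^2,\qquad \|h\|_1\le C\|\zeta\| .
\end{equation}
\end{lemma}

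\begin{proof}
The first bound in \eqref{eq:coer} is Taylor's formula for $\nabla\Phi$. We have $\la H[m]w,w\ra\ge\frac12\|w\|_1^2-C\|w\|^2$. With (H1) this gives $\la H[m]w,w\ra\ge c\|w\|_1^2$ for $w\perp T_mM$. Apply it to $w=h-P_mh$. Since $H[x]-H[m]$ is $O(\gd)$ as an operator from $\cH_1$ to $\cH$, we get $\la H[x]h,h\ra\ge c\|h\|_1^2$. For small $\rho$, Taylor's formula then yields $\cE[y]\ge c\|h\|_1^2$ and $\la\zeta,h\ra\ge c\|h\|_1^2$.
\end{proof}

\subsection{Persistence of the manifold}

Persistence of normally hyperbolic manifolds is classical \cite{Fen,BLZ,SY}. We need a bound $O(\gd)$ in $C^2$, so we include the usual graph transform argument.

\begin{lemma}\label{lem:persist}
Let $\cA$ be sectorial in a Banach space $E_0$, with fractional space $E$ of order $\frac12$. Let $F_0=-\cA+f$ and $F=F_0+\gd G$, with $f,G\in C^\infty(E,E_0)$. Let $M\subset E$ be a compact connected $C^\infty$ manifold, without boundary, of zeros of $F_0$. Suppose that there are projections $P_m$ of $E$ on $T_mM$, smooth in $m$, such that the semigroups generated by $DF_0[m]-P_m$ decay exponentially in $E$, uniformly in $m$.

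Then for small $\gd$ there is $\phi_\gd$, of norm $O(\gd)$ in $C^2(M,E)$, such that $M^\gd=\{m+\phi_\gd(m)\}$ lies in $D(\cA)$ and $F$ is tangent to it.
\end{lemma}

For smooth data the lemma applies under (H1). Indeed $H[m]+P_m$ is self-adjoint, and its quadratic form is uniformly equivalent to $\|\cdot\|_1^2$.

\begin{proof}
For $m\in M$ and small $z\in E$, let $y_t$ solve $\dot y=F[y]$ with $y_0=m+z$. Solve $\dot m_t=P_{m_t}(y_t-m_t)$ on $M$ with $m_0=m$, and put $z_t=y_t-m_t$. This defines a local semiflow $\Psi_t(m,z)=(m_t,z_t)$. It is smooth in $(m,z,\gd)$, uniformly on bounded time intervals, by Duhamel's formula \cite[Section 3.4]{Hen}.

At $z=0$, $\gd=0$ we have $\Psi_t=(m,0)$ and $\partial_zz_t=e^{t(DF_0[m]-P_m)}$. Fix $T$ such that this operator, denoted $\Lambda(m)$ at $t=T$, has norm at most $\frac14$. Then
\[
z_T=\Lambda(m)z+\gd\,a_1(m,z,\gd)+a_2(m,z)(z,z)
\]
with smooth $a_1$ and $a_2$. Equip $C^3(M,E)$ with the norm $|\phi|=\sum_{j\le3}\epsilon^j\sup\|\nabla^j\phi\|$, where $\epsilon$ is fixed so small that $|\Lambda\phi|\le\frac12|\phi|$.

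Let $R\ge1$ and $|\phi|\le R\gd$, with $R\gd$ small. The map $\chi_\phi:m\mapsto m_T(m,\phi(m))$ is within $CR\gd$ of the identity in $C^3$, so it is a diffeomorphism. Therefore $\Psi_T$ maps the graph of $\phi$ onto the graph of $\mathcal T\phi=z_T(\cdot,\phi(\cdot))\circ\chi_\phi^{-1}$, and
\[
|\mathcal T\phi|\le(1+CR\gd)\big(\tfrac12R\gd+C\gd+CR^2\gd^2\big).
\]
The right side is at most $R\gd$ if $R=4C$ and $\gd$ is small. For any $\phi,\tilde\phi$ of norm $O(\gd)$ in $C^1$, evaluation at $\chi_\phi(m)$ gives
\begin{align*}
\|\mathcal T\phi-\mathcal T\tilde\phi\|_\infty&\le\|z_T(\cdot,\phi)-z_T(\cdot,\tilde\phi)\|_\infty+C\gd\sup\dist(\chi_\phi,\chi_{\tilde\phi})\\
&\le\tfrac12\|\phi-\tilde\phi\|_\infty .
\end{align*}
So $\mathcal T^n0$ converges uniformly, and by interpolation in $C^2$, to a fixed point $\phi_\gd$ of norm $O(\gd)$.

For $t\le T$, the image of its graph under $\Psi_t$ is the graph of a map of norm $O(\gd)$ in $C^1$. That map is fixed by $\mathcal T$, since $\Psi_t$ and $\Psi_T$ commute, so it equals $\phi_\gd$. Hence the semiflow maps $M^\gd$ onto itself. Parabolic smoothing gives $M^\gd\subset D(\cA)$, and differentiating $y_t=m_t+\phi_\gd(m_t)$ gives tangency.
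\end{proof}

\section{Effective quasipotential and almost optimal paths}\label{sec:eff}

Fix $C_1>0$ such that $\|F\|\le C_1\gd$ on $M^\gd$. We use a fixed finite atlas of $M$, carried to $M^\gd$ by $m\mapsto m+\phi_\gd(m)$. In these coordinates the metric and $F/\gd$ are bounded in $C^1$, and
\begin{equation}\label{eq:poly}
\xi(x,\eta)=\xi_2(x)(\eta,\eta)+\gd\,\xi_1(x)\eta,
\end{equation}
with coefficients $\xi_1,\xi_2$ bounded in $C^1$. So $\|\xi\|\le C\gd\|\eta\|$ when $\eta=O(\gd)$, and $\gamma$ is bounded. Consequently
\begin{equation}\label{eq:compare}
(1-C\gd^2)\Wr\le\We\le\Wr\le C\gd .
\end{equation}
By the triangle inequality, $\We$ is Lipschitz in both arguments. We also note that
\begin{equation}\label{eq:eta0}
\la\eta_0,u\ra=\ell(x,u),\qquad \la\eta_0,F[x]\ra=-\tfrac12\|\eta_0\|^2 .
\end{equation}

The upper bound will use almost optimal paths whose control varies slowly.

\begin{lemma}\label{lem:path}
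For distinct $x,y\in M^\gd$ there is a $C^2$ path $X:[0,T]\to M^\gd$ from $x$ to $y$ such that $v=\dot X-F[X]$ satisfies
\[
\|v\|\le8C_1\gd,\qquad \|\dot v\|\le C\gd\|v\|,\qquad \int_0^T\|v\|^2\dd t\le C\gd,
\]
and
\[
\frac12\int_0^T\big(\|v\|^2-\|\xi(X,v)\|^2\big)\dd t\le\We(x,y)+\gd^4 .
\]
\end{lemma}

\begin{proof}
Take a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,3C_1]$ and to $0$ on $[4C_1,\infty)$. With $v=\dot X-F[X]$, put
\[
\cL(X,\dot X)=\tfrac12\|v\|^2-Q(X,v),\qquad Q=\tfrac12\chi(\|v\|/\gd)\,\|\xi(X,v)\|^2 .
\]
By \eqref{eq:poly}, $|\partial_X^i\partial_v^jQ|\le C\gd^2\|v\|^{2-j}$ for $i\le1$ and $j\le2$. Hence $\cL$ is uniformly convex in $\dot X$, and $\frac14\|v\|^2\le\cL\le\frac12\|v\|^2$.

Choose a curve whose cost in \eqref{eq:Weff} is less than $\We(x,y)+\gd^4$. Let $s$ be its arclength and $u$ its unit tangent. Travel along it at speed $\|F\|+\epsilon$, where $0<\epsilon\le C_1\gd$. Then $v=\eta_0+\epsilon u$ has norm at most $3C_1\gd$, and
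\[
\int\cL\dd t=\int\frac{\|v\|^2-\|\xi(X,v)\|^2}{2(\|F\|+\epsilon)}\dd s
\ \longrightarrow\ \int(1-\gd^2\gamma)\,\ell(X,u)\dd s
\]
as $\epsilon\to0$. Here we used dominated convergence, the integrand being at most $2(\|F\|+\epsilon)$. Fix $\epsilon$ such that $\int\cL\dd t\le\We(x,y)+\gd^4$, and let $T$ be the duration of this path.

By Tonelli's theorem, $\int_0^T\cL\dd t$ has a minimizer $X$ among paths from $x$ to $y$ of duration $T$. It satisfies the two integral bounds of the lemma. Comparison with the previous path also gives $\int_0^T\|v\|^2\dd t\le18C_1^2\gd^2T$.

The derivatives $\partial_X\cL$ and $\partial_{\dot X}\cL$ grow at most quadratically and linearly in $\dot X$. So $X$ satisfies the Euler--Lagrange equation in integrated form. Since $\partial_{\dot X}\cL$ is $C^1$ and $\cL$ is uniformly convex, $X$ is $C^2$. In coordinates, $\partial_X\cL=O(\|v\|^2+\gd\|v\|)$. As a function of $(X,v)$, the momentum $\partial_{\dot X}\cL$ has $X$-derivative $O(\|v\|)$ and uniformly invertible $v$-derivative. The equation therefore gives
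\[
\|\dot v\|\le C(\|v\|+\gd)\|v\| .
\]
Finally the energy
\[
\partial_{\dot X}\cL\cdot\dot X-\cL=\tfrac12\|\dot X\|^2-\tfrac12\|F[X]\|^2+O(\gd^4)
\]
is constant. At some time $\|v\|\le5C_1\gd$, and then $\|\dot X\|\le6C_1\gd$. Hence $\|\dot X\|\le7C_1\gd$ and $\|v\|\le8C_1\gd$ at all times.
\end{proof}

\section{Proof of Theorem \ref{th:main} and of its corollaries}

\subsection{Outline of the proof}

We write a path as $y=x+h$ and test its control $\dot y-F[y]$ against a momentum built from $\cE$ and from a tangent vector $\eta=O(\gd)$. Leaving $M^\gd$ costs $\frac12\|\zeta\|^2$ per unit time and gains $\la\xi,\zeta\ra$. The net gain is at most $\frac12\|\xi\|^2$, which gives the lower bound. It is attained when $\zeta\approx\xi$, that is at distance $O(\gd^2)$ from $M^\gd$, which gives the upper bound.

\subsection{Expansion of the action}

\begin{lemma}\label{lem:key}
Let $y=x+h$ be a path in $\cN$. At almost every time, for all $\eta\in T_xM^\gd$ with $\|\eta\|\le8C_1\gd$ and with $\xi=\xi(x,\eta)$,
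\begin{multline}\label{eq:key}
\tfrac12\|\dot y-F[y]\|^2=\frac{\mathrm d}{\mathrm dt}\cE[y]+\la\eta,\dot x-F[x]\ra-\tfrac12\|\eta\|^2-\tfrac12\|\xi\|^2\\
+\tfrac12\|\zeta-\xi\|^2+\tfrac12\|r\|^2+O\big(\gd\|\zeta\|^2+\gd^3\|\eta\|^2\big),
\end{multline}
where $r=\dot x-F[x]-\eta+\dot h+O(\gd\|h\|_1)$.
\end{lemma}

\begin{proof}
Define $\beta\in T_xM^\gd$ by $\la\beta,u\ra=\la H[x]u,h\ra$ for tangent $u$. By Lemma \ref{lem:geom}, $\beta=O(\gd\|h\|)$. The chain rule, which is valid for our class of paths, gives
\[
\frac{\mathrm d}{\mathrm dt}\cE[y]=\la\zeta,\dot y\ra-\la\beta,\dot x\ra .
\]
Put
\[
w=(1-S_h)^{-1}(\eta-\beta)=\eta+S_h\eta-\beta+O(\gd\|h\|^2),\qquad \pi=\zeta+w .
\]
By \eqref{eq:proj}, $\la\pi,\dot y\ra=\frac{\mathrm d}{\mathrm dt}\cE+\la\eta,\dot x\ra$. With $r=\dot y-F[y]-\pi$ we obtain the exact identity
\begin{equation}\label{eq:square}
\begin{gathered}
\tfrac12\|\dot y-F[y]\|^2=\tfrac12\|r\|^2+\frac{\mathrm d}{\mathrm dt}\cE+\la\eta,\dot x\ra-\cK,\\
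\cK=\tfrac12\|\pi\|^2+\la\pi,F[y]\ra .
\end{gathered}
\end{equation}
Now $F[y]=F[x]-\zeta+\gd(G[y]-G[x])$. This gives the stated form of $r$, and
\[
\cK=-\tfrac12\|\zeta\|^2+\tfrac12\|w\|^2+\la w+\zeta,F[x]\ra+\gd\la w+\zeta,G[y]-G[x]\ra .
\]
Write $F$ for $F[x]$. By \eqref{eq:coer}, the following hold up to errors $O(\gd\|\zeta\|^2)$:
\begin{align*}
\tfrac12\|w\|^2+\la w,F\ra&=\tfrac12\|\eta\|^2+\la\eta,F\ra+\la S_h\eta-\beta,\eta+F\ra,\\
\la\zeta,F\ra&=\la\beta,F\ra,\\
\gd\la w+\zeta,G[y]-G[x]\ra&=\gd\la\eta,DG[x]h\ra .
\end{align*}
The terms $\la\beta,F\ra$ cancel in the sum. By \eqref{eq:inv},
\[
-\la\beta,\eta\ra=\la\II_x(\eta,F),h\ra-\gd\la DG[x]\eta,h\ra .
\]
Therefore
\[
\cK=\tfrac12\|\eta\|^2+\la\eta,F\ra-\tfrac12\|\zeta\|^2+\big\la\II_x(\eta,\eta+2F)+\gd\Omega[x]\eta,\,h\big\ra+O(\gd\|\zeta\|^2).
\]
Let $f$ be the vector to which $R_m$ is applied in \eqref{eq:xi}, so that $\|f\|_{-1}\le C\gd\|\eta\|$. By Lemma \ref{lem:geom}, the last scalar product equals
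\[
\la f,h-P_mh\ra+O(\gd^2\|\eta\|\|h\|_1).
\]
By \eqref{eq:coer},
\[
\la f,h-P_mh\ra=\la\xi,H[m]h\ra=\la\xi,\zeta\ra+O\big(\gd\|\eta\|(\gd\|h\|_1+\|h\|_1^2)\big).
\]
These errors are $O(\gd\|\zeta\|^2+\gd^3\|\eta\|^2)$. Substituting in \eqref{eq:square} and completing the square gives \eqref{eq:key}.
\end{proof}

\begin{lemma}\label{lem:lower}
Every path $Y:[0,T]\to\cN$, with $X=p(Y)$, satisfies
\begin{align}
I(Y)&\ge\cE[Y_T]-\cE[Y_0]+(1-C\gd^3)\,\We(X_0,X_T),\label{eq:lower}\\
I(Y)&\ge\cE[Y_T]-\cE[Y_0]+\frac14\int_0^T\|\zeta\|^2\dd t .\label{eq:dissip}
\end{align}
\end{lemma}

\begin{proof}
The choice $\eta=0$ in \eqref{eq:key} gives \eqref{eq:dissip}. For general $\eta$ we have $\|\zeta\|^2\le2\|\zeta-\xi\|^2+C\gd^2\|\eta\|^2$. So, for some constant $C_2$,
\[
\tfrac12\|\dot Y-F[Y]\|^2\ge\frac{\mathrm d}{\mathrm dt}\cE+\la\eta,\dot X\ra-\Big(\la\eta,F[X]\ra+\tfrac12(1+C_2\gd^3)\|\eta\|^2+\tfrac12\|\xi\|^2\Big).
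\]
At each time choose
\[
\eta=\sigma\,\eta_0(X,\dot X),\qquad \sigma=1-\gd^2\gamma(X,\dot X)-(C_2+1)\gd^3 .
\]
No regularity of $\eta$ in time is required. By \eqref{eq:poly}, $\|\xi(X,\eta)\|^2=(\gd^2\gamma+O(\gd^4))\|\eta_0\|^2$. By \eqref{eq:eta0}, the expression in large parentheses equals
\[
\tfrac12\|\eta_0\|^2\big(-\sigma+\sigma^2+C_2\gd^3+\gd^2\gamma+O(\gd^4)\big)=\tfrac12\|\eta_0\|^2\big(-\gd^3+O(\gd^4)\big)\le0 .
\]
Also $\la\eta,\dot X\ra=\sigma\ell\ge(1-C\gd^3)(1-\gd^2\gamma)\ell$. Integration gives \eqref{eq:lower}.
\end{proof}

\begin{lemma}\label{lem:upper}
For all $x,y\in M^\gd$ we have $W_\gd(x,y)\le\We(x,y)+C\gd^4$.
\end{lemma}

\begin{proof}
We may assume $x\ne y$. Take $X$ and $v$ from Lemma \ref{lem:path}, and let $m_t\in M$ correspond to $X_t$. Put $\vartheta_t=\min(1,t,T-t)$ and
\[
h_t=\vartheta_t\,(1-P_{X_t})R_{m_t}\,\xi(X_t,v_t).
\]
The operator $R_m$ is bounded from $\cH$ to $\cH_2$. Hence $Y=X+h$ is an admissible path in $\cN$ from $x$ to $y$, and $p(Y)=X$.

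Apply \eqref{eq:key} with $\eta=v$. For $1\le t\le T-1$, \eqref{eq:poly} and Lemma \ref{lem:path} give $\|h\|_2\le C\gd\|v\|$ and $\|\dot h\|\le C\gd^2\|v\|$. Since $H[m]R_m\xi=\xi$, Lemmas \ref{lem:geom} and \ref{lem:coer} then give
\begin{equation}\label{eq:bulk}
\|\zeta-\xi\|+\|r\|\le C\gd^2\|v\| .
\end{equation}
The remaining times form a set of length at most $2$, on which $\zeta$, $\xi$ and $r$ are $O(\gd^2)$. As $\cE$ vanishes at both ends,
\[
I(Y)\le\frac12\int_0^T\big(\|v\|^2-\|\xi\|^2\big)\dd t+C\gd^3\int_0^T\|v\|^2\dd t+C\gd^4 .
\]
Lemma \ref{lem:path} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

By \eqref{eq:lower} and Lemma \ref{lem:coer}, a path that starts on $M^\gd$ and reaches the boundary of $\cN$ costs at least a fixed $c_0>0$. If $W_\gd(x,z)<c_0$, almost optimal paths from $x$ to $z$ therefore stay in $\cN$, and \eqref{eq:lower} gives
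\[
W_\gd(x,z)\ge(1-C\gd^3)\,\We(x,p(z))+c\|z-p(z)\|_1^2 .
\]
With \eqref{eq:compare} this proves \eqref{eq:off}. The bound applies to every $z=y\in M^\gd$, because $W_\gd\le\Wr\le C\gd$. Then \eqref{eq:compare} gives \eqref{eq:rel}, and Lemma \ref{lem:upper} gives \eqref{eq:sharp}. \qed

\subsection{Proof of Corollary \ref{cor:tube}}

The points $E_1=q_\gd(\varphi_A-\Delta_1)$ and $E_2=q_\gd(\varphi_A+\Delta_2)$ belong to $\partial U^\gd$. Let $d=\dist(B^\gd,M^\gd)$. Minimality and Theorem \ref{th:main} give
\begin{equation}\label{eq:sandwich}
\We(A^\gd,p(B^\gd))+cd^2-C\gd^4\le W_\gd(A^\gd,B^\gd)\le\min_i\We(A^\gd,E_i)+C\gd^4 .
\end{equation}
Thus $d^2\le C\gd$, with $C$ independent of $C_0$. If $C_0^2>C$, then $B^\gd$ is not on the lateral boundary, so $p(B^\gd)\in\{E_1,E_2\}$. Now \eqref{eq:sandwich} gives $d=O(\gd^2)$ and
\[
W_\gd(A^\gd,B^\gd)=\We(A^\gd,p(B^\gd))+O(\gd^4).
\]

By Lemma \ref{lem:geom}, $\la\nabla V[x],q_\gd'\ra=\la\phi_\gd,H[x]q'_\gd\ra+O(\gd^2)=O(\gd^2)$. Hence $b_\gd=\gd g+O(\gd^2)$.

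Consider the arc from $A^\gd$ to $p(B^\gd)$ that is not contained in the tube. It passes through the other point $E_i$, and then continues against the flow over a fixed length. Its cost, effective or reduced, is thus at least $\min_i\We(A^\gd,E_i)+c\gd$. By \eqref{eq:sandwich} and \eqref{eq:compare}, both $\We$ and $\Wr$ are attained on the arc inside the tube. Their difference is $2\gd^2\int\gamma|b_\gd|\dd\varphi$ over that arc. Finally $\gamma=\Gamma+O(\gd)$, $\mathrm d\varphi/\mathrm d\theta=1+O(\gd)$ and $A^\gd=q(\theta^0)+O(\gd)$, which gives \eqref{eq:tube}. \qed

\subsection{Proof of Corollary \ref{cor:basin}}\label{sec:basin}

The upper bound follows from \eqref{eq:sharp}. For the lower bound, take a path $Y$ from $A^\gd$ to some $z\notin\cD$ with $I(Y)<c_0$. Extend it by the deterministic flow, at no cost. It stays in $\cN$, where $\nabla\Phi$ and $G$ are bounded, so it is defined for all times.

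By \eqref{eq:dissip} and \eqref{eq:coer}, $\int_0^\infty\|h_t\|_1^2\dd t<\infty$. So $Y_{t_n}$ converges to some $y\in M^\gd$ along a sequence $t_n\to\infty$. The complement of $\cD$ is closed and forward invariant, hence $y\notin\cD$. Applying \eqref{eq:lower} on $[0,t_n]$ and letting $n\to\infty$ gives $I(Y)\ge\We(A^\gd,y)-C\gd^4$. \qed

\section{Proof of Theorem \ref{th:rot}}\label{sec:rot}

We establish the analogues of Lemmas \ref{lem:coer} and \ref{lem:key}, and then repeat the preceding argument. In this section $\la f,h\ra=\int_\bbS fh$, and primes are derivatives in $\theta$.

\subsection{The invariant curve and local coordinates}

For a positive density $x$, set
\[
\Lambda_xv=\frac v{2x}-K\cos*v,\qquad B[x]=-\frac{x'}{2x}+J*x+\gd a,
\]
so that $F[x]=-(xB[x])'$. At $\gd=0$ the linearization of $-F$ at $q$ is $L_qv=-(q(\Lambda_qv)')'$. We use the following result of \cite{BGP}, recalled in \cite[Section 2.1]{GPPP}:
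\begin{quote}
On functions of mean zero, $L_q$ is self-adjoint for the norm $\|\cdot\|_q$, is nonnegative, has compact resolvent, and has kernel $\bbR q'$.
\end{quote}
The quadratic form of $L_q$ is $\la\Lambda_qv,v\ra$.

Even functions are orthogonal to $q'$. So there are unique smooth even functions $z_0,z_1$ of mean zero with
\[
L_qz_0=-(q(k_0^2)')',\qquad L_qz_1=z_0 .
\]
The first equation says that $\Lambda_qz_0-k_0^2$ is constant, as in the introduction. Since $k_0$ is not constant, $z_0\ne0$. The function $u_0=(\Lambda_qz_1)'$ satisfies $-(qu_0)'=z_0$ and $\int qu_0^2=\|z_0\|_q^2$.

Let $P$ be the orthogonal projection on $q'$. By elliptic regularity, $\|(L_q+P)^4v\|_q$ is equivalent to the $H^7$ norm, so $e^{-t(L_q+P)}$ decays exponentially in $H^7$. Lemma \ref{lem:persist} thus applies to $y-\frac1{2\pi}$, with $E$ and $E_0$ the mean zero subspaces of $H^7$ and $H^6$. It gives the curve $M^\gd$ of positive densities $x=q(\cdot-\psi)+\phi_\gd(\psi)$. When working at such a point $x$, we write $q,k_0,z_0,z_1,u_0$ for the translates of these functions by $\psi$.

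Let $s$ be the arclength on $M^\gd$ for the norms $\|\cdot\|_x$. Define $\tau$, $e$, $b$ and $k$ by
\[
\tau=\partial_sx=-(xe')',\quad \int e=0,\qquad F[x]=b\tau,\qquad k=\frac{2\pi x^{-1}}{\int x^{-1}} .
\]
Then $\la e,\tau\ra=\int xe'^2=1$, and $b=\la e,F[x]\ra$ is $O(\gd)$ in $C^1$. The functions $\tau,e,k$ and their $s$-derivatives are within $O(\gd)$, in $C^3(\bbS)$, of their values at $\gd=0$. The action of a path in $M^\gd$ is $\frac12\int(\dot s-b)^2\dd t$.

Since $x(B[x]-be')$ is constant and $\int B[x]=2\pi\gd\omega$, we have
\begin{equation}\label{eq:B}
B[x]=be'+\gd\omega k .
\end{equation}
The function $\partial_sk$ has mean zero. Let $n$ be its primitive of mean zero. Differentiate \eqref{eq:B} and use $\partial_sB[x]=-(\Lambda_x\tau)'$. This gives the analogue of \eqref{eq:inv}:
\begin{equation}\label{eq:inv2}
-\la\Lambda_x\tau,h\ra=\la b\,\partial_se+\gd\omega n,h\ra\qquad\text{if }\la1,h\ra=\la e,h\ra=0 .
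\end{equation}

Let $\cN$ now be the set of probability measures within $H^{-1}$ distance $\rho$ of $M$, with $\rho$ small and fixed. The $s$-derivative of $\la e,y-x\ra$ is $-1+\la\partial_se,y-x\ra$. By the implicit function theorem, each $y\in\cN$ has a unique nearby point $x=p(y)\in M^\gd$ such that $h=y-x$ satisfies $\la e,h\ra=0$. The map $p$ is $C^1$ for the $H^{-1}$ norm, $\|h\|_{H^{-1}}\le C\rho$, and along a path
\begin{equation}\label{eq:proj2}
\la e,\dot y\ra=(1-\la\partial_se,h\ra)\,\dot s .
\end{equation}
For a positive $C^2$ density $y\in\cN$, put $\hat h=\int(\cos,\sin)\,h\in\bbR^2$ and
\begin{gather*}
\cE[y]=\frac12\int y\log\frac yx-\frac K2|\hat h|^2,\qquad Z=\frac12\log\frac yx-K\cos*h,\\
\zeta=Z',\qquad \|\zeta\|^2=\int y\,\zeta^2 .
\end{gather*}

\begin{lemma}\label{lem:coer2}
For such $y$ we have $\cE[y]\ge c\|h\|_{L^1}^2$ and $\|h\|_{L^1}\le C\|\zeta\|$.
\end{lemma}

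\begin{proof}
On functions of mean zero, the form $\la\Lambda_qv,v\ra$ is nonnegative with kernel $\bbR q'$. It is a finite rank perturbation of $\frac12\int v^2/q$. Hence it is coercive in $L^2$ on any closed complement of $q'$. For small $\gd$ it follows that
\[
\frac12\int\frac{v^2}x\ge(K+c)|\hat v|^2\qquad\text{if }\la1,v\ra=\la e,v\ra=0 .
\]
The functions $1,\cos,\sin,e$ are linearly independent, uniformly in $\gd$. Indeed, at $\gd=0$, $e'$ is a multiple of $1-k_0$, which is not a trigonometric polynomial. Choose $f$ in their span such that $v=xf$ and $h$ have the same integrals against these four functions. Then $\|f\|_\infty\le C|\hat h|$, $\int xf=0$ and $\int yf=\int xf^2$. The entropy inequality gives
\[
\int y\log\frac yx\ge\int yf-\log\int x\exp(f)\ge\frac12\int xf^2-C|\hat h|^3\ge\Big(K+\frac c2\Big)|\hat h|^2,
\]
because $|\hat h|\le C\rho$. So $\cE[y]\ge c\int y\log(y/x)$, and Pinsker's inequality proves the first claim.

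Let $\tilde x$ be the probability density proportional to $x\exp(2K\cos*h)$. Then
\[
\|\zeta\|^2=\int\tilde x\,\Big(\big(\sqrt{y/\tilde x}\big)'\Big)^2 .
\]
Since $y=\tilde x$ somewhere, $\|\sqrt{y/\tilde x}-1\|_\infty\le C\|\zeta\|$, and therefore $\|y-\tilde x\|_{L^1}\le C\|\zeta\|$. Put $\mathcal Sh=2Kq\,(\cos*h-\la q,\cos*h\ra)$. Then $\tilde x-x=\mathcal Sh+O(\gd|\hat h|+|\hat h|^2)$, so
\[
\|h-\mathcal Sh\|_{L^1}\le C\|\zeta\|+C(\rho+\gd)\|h\|_{L^1}.
\]
The operator $\mathcal S$ has finite rank. If $v=\mathcal Sv$ then $\Lambda_qv$ is constant, so $v\in\bbR q'$. By the Fredholm alternative,
\[
\|h\|_{L^1}\le C\|h-\mathcal Sh\|_{L^1}+C|\la e_0,h\ra|,
\]
where $e_0$ is the value of $e$ at $\gd=0$. Since $\la e_0,h\ra=O(\gd\|h\|_{L^1})$, the second claim follows for small $\rho$ and $\gd$.
\end{proof}

\subsection{Expansion of the action}

Let $\nu=\|q'\|_q$. We identify $\eta\in\bbR$ with the tangent vector $\eta\tau$, and set
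\begin{equation}\label{eq:xi2}
\xi(x,\eta)=\alpha u_0,\qquad \alpha=\eta\Big(\frac{\eta+2b}{2\nu^2}-\frac{\gd\omega}{\nu}\Big),\qquad
\|\xi\|^2:=\int q\xi^2=\alpha^2\|z_0\|_q^2 .
\end{equation}
The scalar $\alpha\|z_0\|_q$ has the form \eqref{eq:poly}, so Section \ref{sec:eff} applies. Taking $\eta=-2b$ gives $\gamma=\kappa\omega^2$ for motion against the flow. Thus
\[
\We=(1-\kappa\omega^2\gd^2)\Wr .
\]
Call a path \emph{regular} if it consists of positive densities and is absolutely continuous with values in $C^2(\bbS)$.

\begin{lemma}\label{lem:key2}
Formula \eqref{eq:key} holds for regular paths in $\cN$. Here $\dot y-F[y]$ and $r$ are measured in $\|\cdot\|_y$, $\|\zeta-\xi\|^2=\int y(\zeta-\xi)^2$, and
\[
r=(\dot s-b-\mu)\tau+\dot h+\big(h(B[x]+\mu e')\big)',\qquad \mu=\eta+O(\gd\|h\|_{L^1}).
\]
\end{lemma}

\begin{proof}
Direct differentiation gives $\frac{\mathrm d}{\mathrm dt}\cE=\la Z,\dot y\ra-\dot s\,\la\Lambda_x\tau,h\ra$. Put $\pi=Z+\mu e$, where
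\[
\mu=\frac{\eta-\la\Lambda_x\tau,h\ra}{1-\la\partial_se,h\ra}=\eta+\la\eta\,\partial_se-\Lambda_x\tau,h\ra+O(\gd\|h\|_{L^1}^2).
\]
The expansion uses \eqref{eq:inv2}. By \eqref{eq:proj2}, $\la\pi,\dot y\ra=\frac{\mathrm d}{\mathrm dt}\cE+\eta\dot s$.

Let $r=\dot y-F[y]+(y\pi')'$. Since $B[y]=B[x]-\zeta$, this $r$ has the stated form. The identity \eqref{eq:square} holds with
\begin{align*}
\cK&=\int y\big(\tfrac12\pi'^2+\pi'B[y]\big)\\
&=-\tfrac12\|\zeta\|^2+\tfrac12\mu^2+\mu b+\big\la\tfrac12\mu^2e'^2+\mu e'B[x],h\big\ra+\int y\,\zeta B[x].
\end{align*}
For every $u\in C^1(\bbS)$, integration by parts gives
\begin{equation}\label{eq:ibp}
\int y\,\zeta u=-\big\la\Lambda_x\big((xu)'\big),h\big\ra-\int hu\,(J*h).
\end{equation}
In particular $\int y\,\zeta B[x]=b\la\Lambda_x\tau,h\ra+O(\gd\|h\|_{L^1}^2)$. Insert the expansion of $\mu$, and use \eqref{eq:B}, \eqref{eq:inv2} and Lemma \ref{lem:coer2}. This yields
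\begin{multline*}
\cK=\tfrac12\eta^2+\eta b-\tfrac12\|\zeta\|^2\\
+\eta\,\Big\la(\eta+2b)\big(\partial_se+\tfrac12e'^2\big)+\gd\omega(n+ke'),\,h\Big\ra+O(\gd\|\zeta\|^2).
\end{multline*}
At $\gd=0$ we have $\partial_s=-\nu^{-1}\partial_\theta$ and $e'=(1-k_0)/\nu$. Up to additive constants, it follows that
\[
\partial_se+\tfrac12e'^2=\frac{k_0^2}{2\nu^2},\qquad n+ke'=-\frac{k_0^2}{\nu}\qquad\text{at }\gd=0 .
\]
The term of $\cK$ that is linear in $h$ is therefore $\alpha\la k_0^2,h\ra+O(\gd^2|\eta|\|h\|_{L^1})$.

By \eqref{eq:ibp} with $u=u_0$,
\[
\alpha\la k_0^2,h\ra=\alpha\la\Lambda_qz_0,h\ra=\int y\,\zeta\xi+O\big(\gd|\eta|(\gd\|h\|_{L^1}+\|h\|_{L^1}^2)\big).
\]
Also $\int y\xi^2=\|\xi\|^2+O\big(\gd^2\eta^2(\gd+\|h\|_{L^1})\big)$. All these errors are $O(\gd\|\zeta\|^2+\gd^3\eta^2)$. Completing the square gives \eqref{eq:key}.
\end{proof}

\subsection{End of the proof}

\emph{Upper bound.} Take $X$ and $v$ from Lemma \ref{lem:path}, and $\vartheta$ as in Lemma \ref{lem:upper}. Set
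\[
h=\vartheta\,\alpha(X,v)\,\big(z_1-\la e,z_1\ra\tau\big).
\]
Then $X+h$ is a regular path with projection $X$. For $1\le t\le T-1$ we have $\|h\|_{C^2}\le C\gd|v|$ and $\|\dot h\|_{C^2}\le C\gd^2|v|$. Since $(\Lambda_x\tau)'=O(\gd)$ and $(\Lambda_qz_1)'=u_0$,
\[
\zeta=(\Lambda_xh)'+O(\|h\|_{C^1}^2)=\xi+O(\gd^2|v|).
\]
So \eqref{eq:bulk} holds with $\eta=v$. At the remaining times $\zeta$, $\xi$ and $r$ are $O(\gd^2)$. As in Lemma \ref{lem:upper}, we obtain $W_\gd\le\We+C\gd^4$.

\emph{Lower bound.} The proof of Lemma \ref{lem:lower} gives \eqref{eq:lower} and \eqref{eq:dissip} for regular paths in $\cN$. Now let $Y$ be any path of finite action starting at $x\in M^\gd$. Write $\partial_tY=F[Y]-(Yu)'$ with $I(Y)=\frac12\iint u^2\dd Y_t\dd t$.

Let $g_\epsilon$ be the heat kernel on $\bbS$. The path $Y^\epsilon=g_\epsilon*Y$ is regular, and it converges to $Y$ in $H^{-1}$ uniformly in time. Put $D=J*Y+\gd a$ and $D^\epsilon=J*Y^\epsilon+\gd a$. Then $Y^\epsilon$ solves the same equation with the control
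\[
\frac{g_\epsilon*(Yu)}{Y^\epsilon}+\Big(\frac{g_\epsilon*(YD)}{Y^\epsilon}-D^\epsilon\Big).
\]
By Jensen's inequality, the first term has norm at most $\|u\|_{L^2(Y)}$ in $L^2(Y^\epsilon)$. The squared norm of the second is at most
\[
\iint g_\epsilon(\theta-\theta_1)\,|D(\theta_1)-D^\epsilon(\theta)|^2\,Y(\mathrm d\theta_1)\dd\theta,
\]
which tends to $0$ uniformly in time. Hence $\limsup_{\epsilon\to0}I(Y^\epsilon)\le I(Y)$. Moreover $\cE[Y_0^\epsilon]\to0$, because $Y^\epsilon_0\to x$ uniformly.

By Lemma \ref{lem:coer2}, $\cE$ is at least a fixed $c_0>0$ at positive $C^2$ densities whose $H^{-1}$ distance to $M$ equals $\rho$. So if $I(Y)<c_0$, then $Y^\epsilon$ stays in $\cN$ for small $\epsilon$. Let $\epsilon\to0$ in \eqref{eq:lower} and \eqref{eq:dissip}. Using Lemma \ref{lem:coer2} and the continuity of $p$ and $\We$, we get
\[
I(Y)\ge(1-C\gd^3)\,\We(x,p(Y_T)),\qquad I(Y)\ge c\int_0^T\|h_t\|_{H^{-1}}^2\dd t .
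\]
The first inequality, together with \eqref{eq:compare} and the upper bound, proves \eqref{eq:rel} and the expansion of $W_\gd$. The second allows us to repeat Section \ref{sec:basin} in $H^{-1}$, whose topology on probability measures is the weak one. \qed

\end{document}
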